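# Classical Stability of Sudden Singularities Against Large Inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full Einstein equations near cosmological singularities at which the pressure diverges and the metric stays finite. The matter is a canonical scalar field whose potential has a negative pole. It reproduces every Friedmann singularity of generalised power-series type at which $p\to+\infty$. We prove that these singularities are stable to small nonlinear perturbations without symmetry, and that they also form from inhomogeneous data of any size. In Gowdy or surface symmetry, a finite-volume singularity reached at positive area radius, with the field gradient timelike, must be a smooth spacelike surface with the Friedmann blow-up rate. It is then stable to nonsymmetric perturbations. For Gowdy universes we give an explicit criterion on the data which places no restriction on the gravitational waves.

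PACS: 98.80.-k, 04.20.Dw

## I. INTRODUCTION

Barrow [1], developing an observation in [2], showed that a Friedmann-Robertson-Walker (FRW) universe can reach infinite pressure in finite time with its scale factor, expansion rate and density all finite. These sudden singularities are compatible with the strong energy condition, and geodesics extend through them [3]. They can be described by generalised power series [4], and their many realisations are reviewed in [5].

Their stability was examined by Barrow and Lip [6], who treated linear perturbations of FRW one Fourier mode at a time. Apart from special parameter values, the metric perturbations stay bounded exactly when the density does. Barrow, Cotsakis and Tsokaros [7] then constructed a formal inhomogeneous expansion with nine free functions and no equation of state. This was later applied to geodesics [8] and extended to Brans-Dicke theory [9]. These studies do not show that any given inhomogeneous data evolve to a sudden singularity.

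That question requires a choice of matter. The perturbations in [6] obey $\delta p=p'(\rho)\delta\rho$. At an expanding singularity with $p\to+\infty$ one has $p'(\rho)<0$, so the scalar perturbation equation is elliptic and its initial value problem is ill posed for smooth data. The same backgrounds can be produced by a canonical scalar field, which propagates causally. Such models were studied in the homogeneous case in [10, 11], and we adopt them here.

Related blow-up problems are well understood for semilinear wave equations in flat space. Blow-up curves in one dimension are analysed in [12, 13], and the stability of spacelike blow-up surfaces in [14]. From the theory of Big Bang stability we borrow the use of the scalar field as time in a wave gauge [15], and the interpolation of sharp low-order bounds with crude high-order ones [16]. The integral estimates of Section IV B follow the pattern of the extension principles in [17].

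In this paper we prove three results.

1. The FRW singularities with $p\to+\infty$ are nonlinearly stable without symmetry, for every spatial curvature. So is a much larger inhomogeneous class, which we call tame (Section III).
2. In Gowdy or surface symmetry, three qualitative conditions force the future boundary to be tame, however large the inhomogeneity (Section IV).
3. For Gowdy universes these conditions follow from a pointwise inequality on the data. When $V<0<V'$, it holds for *all* contracting data in which the field has a timelike gradient and rolls towards the pole (Section V).

The last two results concern data arbitrarily far from FRW, and we know of no earlier theorem of this kind for sudden singularities. Section VI covers singularities with divergent density.

## II. BACKGROUND THEORY

We set $8\pi G=c=1$ and use signature $(-+++)$. All fields are smooth, and the spatial sections $\Sigma$ are compact without boundary. The field equations are

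$$R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu},\qquad \Box\phi=V'(\phi),\qquad \phi>0. \tag{1}$$

Where $\nabla\phi$ is timelike, the matter is a perfect fluid with $\rho=V-\frac12(\nabla\phi)^2$ and $p=\rho-2V$. We assume that $V$ is smooth on $(0,\infty)$, negative near zero, and satisfies

$$\phi V'/V\to-\alpha<0,\qquad \phi^2V''/V=O(1)\qquad\text{as }\phi\to0. \tag{2}$$

An example is $V=\Lambda-V_0\phi^{-\alpha}$, and logarithmic corrections are allowed. As $\phi\to0$ we have $V'\to\infty$ and $V/V'\to0$, and $V'$ is comparable to the decreasing function $|V|/\phi$.

For small $\phi$, define

$$t=\int_0^\phi\frac{d\tilde\phi}{\sqrt{-2V(\tilde\phi)}},\qquad W(t)=-V,\qquad \chi(t)=\frac{V'}{\sqrt{-2V}}. \tag{3}$$

The clock $t$ will decrease to zero at the singularity. The scalar equation becomes

$$\Box t=\chi\,\big(1+(\nabla t)^2\big). \tag{4}$$

By l'Hôpital's rule, $t\chi\to\gamma\equiv\alpha/(2+\alpha)\in(0,1)$. Also $d\chi/dt=V''+\chi^2=O(t^{-2})$ and $d\ln W/dt=-2\chi$. So for $0<\theta<\min(\gamma,1-\gamma)$ and small $t\le\tilde t$,

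$$W(t)\le Ct^{2\theta-2},\qquad W(\tilde t)\le C\,(t/\tilde t)^{\gamma+\theta}\,W(t). \tag{5}$$

We always take $\theta$ in this range, so $\theta<\frac12$. The letters $C,c$ denote positive constants, and $y\asymp z$ means $cz\le y\le Cz$.

Using $t$ as the time coordinate, write

$$ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt). \tag{6}$$

Fix a Riemannian metric $\sigma$ on $\Sigma$, with covariant derivative $D$. It is used for all norms, and $\partial$ denotes $(\partial_t,D)$. Let $\Gamma^\mu$ be the $g$-trace of the difference between the connections of $g$ and $-dt^2+\sigma$. We impose

$$\Gamma^0=-\chi(1+g^{00}),\qquad \Gamma^i=0. \tag{7}$$

The first condition is (4). The second says that the projection onto $(\Sigma,\sigma)$ is a wave map.

Put $\partial_0=\partial_t-\mathcal L_\beta$. The $3+1$ equations and (7) read

$$\partial_0h_{ij}=2Nk_{ij},\qquad \partial_0k^i{}_j=\nabla^i\nabla_jN-N\big(\mathrm{Ric}^i{}_j+(\mathrm{tr}\,k)\,k^i{}_j+W\delta^i_j\big), \tag{8}$$

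$$\begin{aligned}\partial_0\ln N&=N\,\mathrm{tr}\,k+\chi(N^2-1),\\ (\partial_t-\beta\!\cdot\! D)\beta^i&=N^2\big(h^{jl}\Delta^i_{jl}-\nabla^i\ln N\big)+\chi(N^2-1)\beta^i.\end{aligned} \tag{9}$$

Here $\nabla$ and $\mathrm{Ric}$ refer to $h$, and $\Delta^i_{jl}$ is the difference between the connections of $h$ and $\sigma$. The lapse equation is equivalent to energy conservation:

$$\rho=W(N^{-2}-1),\qquad \partial_0\rho=-2W\,\mathrm{tr}\,k/N. \tag{10}$$

**Definition.** A solution has a *tame singularity* if the future of some Cauchy surface can be written as $(0,t_1]\times\Sigma$ in the gauge (6)–(7), with $N,N^{-1},\beta,h,h^{-1}$ bounded and

$$|\partial g|\le Mt^{\theta-1}\qquad\text{for some }M,\theta>0. \tag{11}$$

No symmetry, series expansion or smallness of $M$ is required. Past singularities are covered by time reversal.

We use the standard local theory for (1) and for quasilinear wave systems [18]. This gives existence, uniqueness and Cauchy stability: on a compact part of a development, the solution depends continuously on the data in Sobolev norms, with at most a finite loss of derivatives.

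## III. SMALL PERTURBATIONS

### A. Overview

Let $\Xi^\mu$ be the difference between the two sides of (7). Replace $R_{\mu\nu}$ in (1) by $R_{\mu\nu}-\nabla_{(\mu}\Xi_{\nu)}$, and use $\partial_\mu\phi\,\partial_\nu\phi=2W\delta^0_\mu\delta^0_\nu$. After division by $g^{00}$ we obtain the wave system

$$\big[(\partial_t-\beta\!\cdot\! D)^2-N^2h^{ij}D_iD_j\big]g=t^{-1}f_1\,\partial g+t^{-2}f_2+f_3(\partial g,\partial g). \tag{12}$$

The $f_i$ are functions of $(t,x,g)$. Since $t\chi$, $t^2d\chi/dt$ and $t^2W$ are bounded, all their $(x,g)$-derivatives are bounded uniformly in $t$.

We have $\Box\phi-V'=-\sqrt{2W}\,\Xi^0$, so the Bianchi identity gives a linear homogeneous wave equation for $\Xi$. Therefore data obeying (7) and the Einstein constraints generate solutions of (1).

Let $\mathring g$ be tame. Consider a solution on $(t_b,t_2]\times\Sigma$ whose data at $t_2$ are close to those of $\mathring g$ in $H^{s+1}\times H^s$, and which obeys

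$$|\partial g|\le2Mt^{\theta-1}. \tag{13}$$

Appendix A shows that there is a number $B$, *independent of $s$*, with the following property. For each $s\ge3$, if $t_2$ is small enough and the data are close enough, then $N,N^{-1},\beta,h,h^{-1}$ are bounded and

$$\|\partial g\|_{H^s}\le Ct^{-B}. \tag{14}$$

The constant does not depend on $t_b$ or on the perturbation. If $t_b>0$, the solution continues smoothly past $t_b$.

Fix $m\ge1$ and take $s\ge2+2Bm/\theta$. Interpolate between $C^0$ and $C^{s-2}\supset H^s$, and then integrate in $t$. This gives

$$\|\partial g\|_{C^m}\le Ct^{\theta/2-1},\qquad \|g\|_{C^m}\le C. \tag{15}$$

### B. Persistence of the singularity

Take $m=1$. By (5), (13) and (15), every term in the equation (8) for $\partial_tk$ is $O(t^{2\theta-2})$. Thus $|k|\le Ct^{2\theta-1}$.

Now integrate (10) along the curves of $\partial_t-\beta$, divide by $W(t)$, and use (5):

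$$|N^{-2}-1|\le Ct^{\gamma+\theta}+C\int_t^{t_2}(t/\tilde t)^{\gamma+\theta}\,\tilde t^{\,2\theta-1}d\tilde t\le Ct^{2\theta}.$$

Equations (8) and (9) then bound $\partial_th$, $\partial_tN$ and $\partial_t\beta$ by $Ct^{2\theta-1}$. Since $Dg$ is bounded,

$$|\partial g|\le C_1t^{2\theta-1}.$$

Choose $t_0<t_2$ with $C_1t_0^\theta\le M$. For $t\le t_0$ this strictly improves (13). On $[t_0,t_2]$, Cauchy stability makes (13) strict for sufficiently close data. By continuity, the perturbed solution exists and obeys (13) down to $t=0$.

Data may equally be perturbed on any other Cauchy surface. By Cauchy stability, their development contains a spacelike level set $t=t_2$ whose data are close to those of $\mathring g$. On it, $N$ is fixed by $\nabla\phi$. We take $\beta=\mathring\beta$ and determine $\partial_tN,\partial_t\beta$ from (9), and the argument above applies.

### C. Behaviour near the singularity

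A tame solution obeys (13) itself, so (15) holds for every $m$. Thus $h$ converges in $C^\infty(\Sigma)$ to a Riemannian metric, $\beta$ converges, and $N\to1$. The metric extends continuously to $t=0$, which is a spacelike surface. The proper time remaining along a fluid line is $T\sim t$.

Let $\hat k$ be the trace-free part of $k$, and put $I(t)=\int_t^{t_1}W\,d\tilde t$. In every $C^m$ norm, (8) gives

$$\partial_t\hat k=-N(\mathrm{tr}\,k)\hat k+O(t^{\theta/2-1}),\qquad \partial_t\,\mathrm{tr}\,k=-N(\mathrm{tr}\,k)^2-3NW+O(t^{\theta/2-1}).$$

The norm $\|\mathrm{tr}\,k\|_{C^m}$ is integrable by (15). Gronwall's inequality shows that $\hat k$ converges in $C^\infty$ and that $\|\mathrm{tr}\,k\|_{C^m}\le C(1+I)$.

By (10), $\rho=o(W)$. The Hamiltonian constraint

$$2\rho=\mathrm{tr}\,\mathrm{Ric}+\tfrac23(\mathrm{tr}\,k)^2-|\hat k|^2$$

then gives $(\mathrm{tr}\,k)^2=o(W)$. Define the local scale factor $\ell$ by $\dot\ell/\ell=-\frac13\mathrm{tr}\,k$, where a dot is the future proper-time derivative along the fluid. Uniformly on $\Sigma$,

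$$p\sim2W(T),\qquad \ddot\ell/\ell\sim-W(T),\qquad R^\mu{}_\mu\sim-6W(T). \tag{16}$$

Every future-inextendible causal curve has $t\to0$, so the curvature blows up along it. The region constructed is therefore the whole future development.

Finally, $I(0)$ is finite exactly when $\int_0\sqrt{-V}\,d\phi$ is. In that case $k$ and $\rho$ converge in $C^\infty$. The electric and magnetic parts of the Weyl tensor then converge too, being the trace-free part of $\mathrm{Ric}+(\mathrm{tr}\,k)k-k^2$ and the curl of $k$. Hence we have:

**Result 1.** *Suppose that a solution of (1)–(2) has a tame singularity. There is an integer $s$ such that all smooth data satisfying the constraints, and sufficiently close to its data in $H^s$, also develop a tame singularity. At every tame singularity the spatial metric and shear have smooth limits, and (16) holds. If $\int_0\sqrt{-V}\,d\phi<\infty$, in particular if $\alpha<2$, the singularity is sudden. The density, expansion and Weyl curvature have finite limits, while $p\to+\infty$ and the strong energy condition holds nearby.*

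### D. The FRW case

Take an FRW universe of any curvature $K$, with the scale factor used in [4, 6],

$$a=a_s+\sum_jc_jT^{\lambda_j},\qquad a_s>0,\quad 0<\lambda_1<\lambda_2<\dots, \tag{17}$$

where the series can be differentiated termwise. Suppose that $p\to+\infty$. Then the first non-integral exponent $\lambda$ is less than 2, and $\ddot a/a\sim-w_0T^{\lambda-2}$ with $w_0>0$.

The usual reconstruction $\dot\phi^2=\rho+p$, $V=\frac12(\rho-p)$ gives $\phi\sim CT^{\lambda/2}$ and $V\sim-w_0T^{\lambda-2}$. Termwise differentiation verifies (2), with

$$\lambda=4/(2+\alpha).$$

Here $N^{-2}=(p+\rho)/(p-\rho)$. With $\delta=\min(\lambda,2-\lambda)$, we have $N-1=O(T^\delta)$ and $\dot N,\dot a=O(T^{\delta-1})$. Comoving coordinates satisfy $\Gamma^i=0$.

Hence all these singularities are tame and nonlinearly stable. By (16), the perturbed solutions have the same exponent $\lambda$ and coefficient $w_0$.

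## IV. LARGE PERTURBATIONS

### A. Overview

We now drop all closeness assumptions and consider

$$ds^2=-4\Omega^2du\,dv+r^2q,\qquad u=\tfrac12(\tau-x),\quad v=\tfrac12(\tau+x), \tag{18}$$

where $x$ is periodic and all fields depend only on $(u,v)$. There are two cases.

- In *Gowdy symmetry*, $q=e^U(dy+Q\,dz)^2+e^{-U}dz^2$ on the two-torus, and $\kappa=0$. The two gravitational-wave polarisations form a map $Z=(U,Q)$ into the hyperbolic plane $dU^2+e^{2U}dQ^2$.
- In *surface symmetry*, $q$ is a fixed metric of curvature $\kappa=0,\pm1$ on a closed surface, and $Z$ is constant.

The field equations are the following, together with their images under $u\leftrightarrow v$:

$$(rr_u)_v=\Omega^2(r^2V-\kappa), \tag{19}$$

$$(r\phi_u)_v=-r_u\phi_v-r\Omega^2V', \tag{20}$$

$$\nabla_v(rZ_u)=-r_uZ_v, \tag{21}$$

$$(\ln\Omega)_{uv}=r^{-2}(r_ur_v+\kappa\Omega^2)-\tfrac12\phi_u\phi_v-\tfrac14\langle Z_u,Z_v\rangle, \tag{22}$$

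$$r_{uu}=2r_u\Omega_u/\Omega-\tfrac12r\phi_u^2-\tfrac14r|Z_u|^2. \tag{23}$$

In (21), $\nabla$ is the covariant derivative of the hyperbolic plane.

The maximal future development of data on $\tau=0$ is $\mathcal D=\{0\le\tau<\tau_*(x)\}$, where $\tau_*$ is either identically infinite or 1-Lipschitz. We unwrap $x$, and let $\Delta(z)$ be the closed past triangle of a point $z$, with base on $\tau=0$. We assume:

- **(H1)** $\tau_*$ is finite, and $\iint_{\Delta(z)}\Omega^2r^2\,du\,dv\le C$ for all $z\in\mathcal D$. The latter holds if the future volume is finite.
- **(H2)** $\inf_{\mathcal D}r>0$.
- **(H3)** $\phi_u,\phi_v<0$ on $\mathcal D$. That is, the matter is a perfect fluid with $\phi$ decreasing.

Nothing is assumed about the shape of the boundary or any blow-up rate.

### B. Integral bounds

In this subsection, integrals are over $\Delta(z)$ and bounds are uniform in $z\in\mathcal D$. For any function $y$, the integral $\iint y_{uv}$ equals $y(z)$ up to bounded terms from the data. This has two consequences.

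First, if $y\ge0$ and $y_{uv}$ is bounded above by an integrable function, then $|y_{uv}|$ is integrable. Second, if $|y_{uv}|$ is integrable, then $y$ is bounded, $\sup_v|y_u|$ is integrable in $u$, and $\sup_u|y_v|$ is integrable in $v$. We express these last two properties by saying that $y$ *has majorants*.

By (H3), $\phi$ is bounded, so $V$ is bounded above and $V'$ is bounded below. Apply these observations to $r^2$, using (19), (H1) and (H2). Then $r$ is bounded and has majorants, so $r_ur_v$ and $r_{uv}$ are integrable. Next apply them to $r\phi$, which obeys

$$(r\phi)_{uv}=r_{uv}\phi-r\Omega^2V'.$$

It follows that $\phi$ has majorants.

Put $b(u)=\sup_v|r_u/r|$ and $\bar b(v)=\sup_u|r_v/r|$. Let $J=\int r|Z_v|\,dv$ and $\bar J=\int r|Z_u|\,du$, taken along null rays from the initial line. Equation (21) gives

$$r|Z_u|\le C+b(u)J,\qquad r|Z_v|\le C+\bar b(v)\bar J.$$

Combining these, $J(z)\le C+\iint_{\Delta(z)}b\,\bar b\,J$. Gronwall's inequality in $\tau$ bounds $J$, and likewise $\bar J$. So $Z$ stays in a compact set, and

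$$|Z_u|\le C(1+b(u)),\qquad |Z_v|\le C(1+\bar b(v)). \tag{24}$$

The right side of (22) is now integrable. Hence $\Omega\asymp1$ and $r\asymp1$ on $\mathcal D$, and $\ln\Omega$ has majorants.

### C. First singular points

Call a boundary point $z_0$ *first* if $\Delta(z_0)\setminus\{z_0\}\subset\mathcal D$. Translate the null coordinates so that such a point is $(0,0)$.

Suppose that $\phi$ were bounded away from zero on this triangle. Equations (19)–(22) and (24) would bound in turn the first derivatives of $r,\phi,Z,\Omega$. The semilinear system would then continue smoothly past $z_0$, which is impossible. Since $\phi$ is monotone, $\phi\to0$ at $z_0$.

We next prove that, near $z_0$,

$$|r_u|\le C|\phi_u|,\qquad |r_v|\le C|\phi_v|. \tag{25}$$

By (19), $r_u\le C_2$ on $\mathcal D$ for some $C_2>0$. So, by (20), the function $P=r|\phi_u|-C_2\phi$ satisfies

$$P_v\ge r\Omega^2V'.$$

On the ray $u=0$ we have $|\phi_v|=o(V')$ as $v\to0$. To see this, integrate $(r|\phi_v|)_u=r\Omega^2V'-r_v|\phi_u|$ from $u=-\delta$ to $0$. Along this segment $\phi\ge\phi(0,v)$. Therefore $V'\le CV'(\phi(0,v))$, and (19) gives $|r_v|\le C(1+|V(\phi(0,v))|)$. Since $\int|\phi_u|\,du\le C$, at $(0,v)$ we get

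$$|\phi_v|\le C_\delta+C\delta\,V'+C(1+|V|).$$

The assertion follows because $V'\to\infty$, $V/V'\to0$, and $\delta$ is arbitrary.

If $P(0,v)\le0$ for all $v$ near $0$, then on this ray

$$\int_v^0r\Omega^2V'\,d\tilde v\le-P(0,v)\le C_2\,\phi(0,v)=C_2\int_v^0|\phi_v|\,d\tilde v.$$

This contradicts $|\phi_v|=o(V')$. So $P(0,v_1)>0$ for some $v_1<0$, as close to zero as we wish. By continuity, $P(u,v_1)\ge c$ for small $|u|$.

For such $u$ and for $v\ge v_1$ we may assume $V'\ge1+|V|$. Then

$$r|\phi_u|\ge c+c\int_{v_1}^vV'\,d\tilde v,\qquad |r_u|\le C+C\int_{v_1}^vV'\,d\tilde v.$$

This proves the first inequality in (25). The second follows by symmetry.

### D. The boundary is spacelike

Equation (4) reads

$$t_{uv}=\chi(t_ut_v-\Omega^2)-(r_ut_v+r_vt_u)/r. \tag{26}$$

Set $X=\ln(|t_u|/\Omega)$ and $Y=-\ln(|t_v|/\Omega)$. Then (26) becomes

$$X_v=\Lambda_1(Y-X)+e_1,\qquad Y_u=\Lambda_2(X-Y)+e_2, \tag{27}$$

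where

$$(\Lambda_1,\Lambda_2)=\chi\,\frac{e^{Y-X}-1}{Y-X}\,\big(|t_v|,|t_u|\big),$$

$$e_1=-(\ln r\Omega)_v-\frac{r_u\phi_v}{r\phi_u},\qquad e_2=(\ln r\Omega)_u+\frac{r_v\phi_u}{r\phi_v}.$$

The singular coefficients $\Lambda_i$ are positive, which gives a minimum principle. Suppose that $X_v\ge\Lambda_1(Y-X)$ and $Y_u\ge\Lambda_2(X-Y)$ on a null rectangle in $\mathcal D$. Then a common lower bound for $X$ and $Y$ on its two past edges holds throughout. To prove this, add $\varepsilon(u+v)$ to both functions, consider the first point at which their minimum falls to a level below its edge values, and let $\varepsilon\to0$.

Choose a small square $|u|,|v|\le\eta$ on which (25) holds. Then choose $\eta'\in(0,\eta]$ so that the past edges of $[-\eta,\eta']^2$ are compact subsets of $\mathcal D$.

Let $z$ be a point of $\mathcal D$ in this smaller square, and consider the rectangle from $(-\eta,-\eta)$ to $z$. By (25) and Section IV B, the function

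$$w=\int\sup_v|e_2|\,du+\int\sup_u|e_1|\,dv$$

is bounded there, uniformly in $z$. Apply the minimum principle to $(w+X,w+Y)$ and to $(w-X,w-Y)$. It follows that $X$ and $Y$ are bounded, so near $z_0$

$$-t_u\asymp1,\qquad -t_v\asymp1. \tag{28}$$

Now let $z$ be any boundary point. The earliest boundary point $z_0$ in $\Delta(z)$ is first, and it lies on a null side of that triangle. Suppose that $z\ne z_0$, say $z=(0,v_z)$ with $v_z>0$. For a fixed small $v\in(0,v_z)$, the points $(-\delta,v)$ lie in $\mathcal D$, and (28) gives

$$t(-\delta,v)\le t(-\delta,0)-cv.$$

The right side is negative for small $\delta$, which is impossible.

Hence every boundary point is first. By compactness, (25) and (28) hold on a collar $0<t\le t_1$ of the whole boundary, and $t\to0$ on the boundary. The boundary is a uniformly spacelike Lipschitz curve.

### E. The singularity is tame

On the collar, $|\phi_u|,|\phi_v|\asymp\sqrt W\le Ct^{\theta-1}$. Using (25), (24) and (22) in turn, and then (19) and (23), we find

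$$|\partial r|+|\partial Z|+|\partial\Omega|\le Ct^{\theta-1},\qquad |\partial^2r|\le Ct^{2\theta-2}, \tag{29}$$

where $\partial$ now means $\partial_u$ or $\partial_v$. Thus in (27) we have $\Lambda_i\asymp1/t$ and $|e_i|\le Ct^{\theta-1}$.

Appendix B shows that these bounds imply $|X-Y|\le Ct^\theta$, after decreasing $\theta$. Equivalently, $t_ut_v-\Omega^2=O(t^\theta)$. So $t_{uv}=O(t^{\theta-1})$ by (26).

Differentiating (26) in $u$ and using these estimates gives

$$(t_{uu})_v=(\chi t_v-r_v/r)\,t_{uu}+O(t^{\theta-2}).$$

Here $\chi t_v<0$, and $r_v/r$ is integrable along the ray. Hence $t_{uu}=O(t^{\theta-1})$, and similarly for $t_{vv}$.

It remains to pass to the gauge (7). Solve $\Box\xi=0$, that is, $(r\xi_u)_v=-r_u\xi_v$, with $\xi=x$ and $d\xi=dx$ on a level set $t=t_2$. By (29) and Gronwall's inequality, for small $t_2$,

$$|\xi_u+1|+|\xi_v-1|\le Ct_2^\theta\le\tfrac12 .$$

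The equation gives $\xi_{uv}=O(t^{\theta-1})$. Its derivative is $(\xi_{uu})_v=-(r_v/r)\xi_{uu}+O(t^{\theta-2})$, and similarly for $\xi_{vv}$. So $\partial^2\xi=O(t^{\theta-1})$.

The Jacobian satisfies $t_u\xi_v-t_v\xi_u\le-c$, and $\xi-x$ is periodic. Therefore $(t,\xi)$ are global coordinates on $(0,t_2]\times S^1$.

The projection onto the symmetry orbits is a wave map, with target metric $dy^2+dz^2$ in the Gowdy case and $q$ otherwise. Thus $\Gamma^i=0$ when $\sigma$ is the sum of $d\xi^2$ and this metric. In these coordinates $g$ is determined by $r^2q$ and

$$g^{tt}=-\frac{t_ut_v}{\Omega^2},\qquad g^{t\xi}=-\frac{t_u\xi_v+t_v\xi_u}{2\Omega^2},\qquad g^{\xi\xi}=-\frac{\xi_u\xi_v}{\Omega^2}.$$

These are bounded and uniformly nondegenerate, with $-g^{tt}\asymp1$, and their first derivatives are $O(t^{\theta-1})$. Hence we have:

**Result 2.** *Every Gowdy or surface-symmetric solution of (1)–(2) satisfying (H1)–(H3) has a tame singularity as its entire future boundary. It therefore has all the properties in Result 1, including stability to perturbations without symmetry.*

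## V. A CRITERION ON THE INITIAL DATA

We now verify (H1)–(H3) from the data alone, in Gowdy symmetry. Let $\phi_m$ be the largest initial value of $\phi$. Suppose that on $(0,\phi_m]$, for some $A>0$,

$$V<0,\qquad V+AV'>0. \tag{30}$$

By (2), this holds for all large $A$ whenever $V<0<V'$ on that interval. For $V=-V_0\phi^{-\alpha}$ it holds for any $A>\phi_m/\alpha$.

Suppose also that the data satisfy

$$-A|\phi_u|<\frac{r_u}{r}<\frac{A|\phi_u|}{e^{A\phi}-1},\qquad \phi_u<0, \tag{31}$$

and the same inequalities with $v$ in place of $u$.

Split the area radius as $r=F+G$, where

$$F=re^{-A\phi},\qquad G=r(1-e^{-A\phi}).$$

Since $G/F=e^{A\phi}-1$, condition (31) is equivalent to $F_u,F_v>0>G_u,G_v$. Equations (19) and (20) with $\kappa=0$ give the identities

$$\begin{aligned}(rF_u)_v&=r\Omega^2F(V+AV')+Ar|\phi_u|F_v,\\ (rG_u)_v&=r\Omega^2(GV-AFV')-Ar|\phi_u|F_v,\end{aligned} \tag{32}$$

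and their images under $u\leftrightarrow v$. The gravitational waves do not appear in them.

As long as the four inequalities hold, $\phi$ decreases and (30) applies. The first right side in (32) is then positive and the second is negative. So none of the inequalities can fail at a first point in time, and throughout $\mathcal D$

$$rF_u,\ rF_v\ge c,\qquad rG_u,\ rG_v\le-c.$$

This proves (H3). It also proves (H2), because $r>F\ge\min_{\tau=0}F$.

Since $V\le-c$, integrating (19) over $\Delta(z)$ gives

$$r^2(z)+c\iint_{\Delta(z)}\Omega^2r^2\,du\,dv\le C(1+\tau).$$

Therefore $G_\tau\le-c(1+\tau)^{-1/2}$. As $G$ is positive, $\tau$ is bounded on $\mathcal D$, and (H1) follows.

Conversely, suppose that (H1)–(H3) hold. By (25), $|r_u/r|<A|\phi_u|$ and $|r_v/r|<A|\phi_v|$ near the boundary for some $A$. Since $\phi\to0$ there, (30) and (31) hold on every sufficiently late slice. Hence we have:

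**Result 3.** *Assume (2). Gowdy data satisfying (30) and (31) develop a tame singularity, as do all sufficiently close data without symmetry. Conversely, every Gowdy solution obeying (H1)–(H3) satisfies this criterion on some slice. In particular, if $V<0<V'$ on $(0,\phi_m]$, then all data with $r_u,r_v\le0$ and $\phi_u,\phi_v<0$ end in a stable tame singularity. It is sudden when $\int_0\sqrt{-V}\,d\phi<\infty$.*

The particular case follows by taking $A$ large.

The criterion admits initial profiles of any amplitude. On $\tau=0$ take $r=1$, $r_\tau=H_0\ne0$, $Z_\tau=0$ and constant $\phi_\tau=-\Pi$. Let $\phi(x)>0$ and $Z(x)$ be arbitrary periodic functions, with $V<0<V'$ on $(0,\phi_m]$.

The difference of the two constraints (23) is solved by $\Omega=\exp(-\Pi\phi/2H_0)$, and their sum determines $\Omega_\tau$. For $H_0<0$ the criterion requires only $\Pi>\max|\phi_x|$. For expanding data, $H_0>0$, it holds once $\Pi$ is large enough.

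## VI. EXTENSIONS TO DIVERGENT DENSITY

The proofs above hold for every $\alpha>0$. Suppose that $\int_0\sqrt{-V}\,d\phi$ diverges, as it does for $\alpha>2$, so that $I\to\infty$. In the equation for $\mathrm{tr}\,k$ in Section III C, the quadratic term contributes

$$\int_t^{t_1}(1+I)\,O(\tilde t^{\,\theta/2-1})\,d\tilde t=o(I).$$

Since $N\to1$, we obtain

$$\mathrm{tr}\,k\sim3I,\qquad \rho\sim3I^2.$$

The metric and shear keep finite limits, while the density and contraction rate diverge. Hence the integral $\int_0\sqrt{-V}\,d\phi$ decides whether a tame singularity is sudden, and both kinds are stable.

This includes the FRW singularities with $\lambda<1$ and $p\to+\infty$. For adiabatic perturbations of these, Barrow and Lip found that the Bardeen potential grows like $T^{\lambda-1}$. That is the rate at which $a$ responds to a displacement of the singular time, and the clock (3) follows such displacements. For the scalar-field source, a divergent density does not cause instability.

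## VII. CONCLUSION

We have shown that sudden singularities driven by a scalar field are stable in the full Einstein equations, and that their formation does not require a nearly homogeneous universe. In Gowdy symmetry they form from an explicit class of data with arbitrarily strong gravitational waves. Each such solution has a neighbourhood of nonsymmetric solutions ending in the same way. The leading blow-up rate depends only on the potential.

Our results concern the scalar-field realisation of these singularities, and do not apply to adiabatic fluids or to the Big Rip. We have not treated large data far from every symmetric solution, or symmetric solutions in which $\nabla\phi$ becomes spacelike.

## APPENDIX

### A. The estimate (14)

Fix a compact set of Lorentzian metrics with spacelike slices that contains a neighbourhood of the values of $\mathring g$. Put $g_*=\mathring g(t_2)$. By (13), $g$ changes by at most $2Mt_2^\theta/\theta$. So for any small $\eta>0$, taking $t_2$ small and the data close ensures that $|g-g_*|\le\eta$ and that $g$ stays in the compact set.

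Write $\|y\|_s^2=\sum_{j\le s}\|D^jy\|_{L^2}^2$. Constants $C_0$ depend only on $V$, $\sigma$ and the compact set. Constants $C_s$ may also depend on $s$, and constants $C$ may depend in addition on $\mathring g$ and $t_2$.

We use the Moser inequalities [19]. For $j+l\le s$,

$$\|D^jy\,D^lz\|_{L^2}\le C_s\big(\|y\|_\infty\|z\|_s+\|z\|_\infty\|y\|_s\big),$$

and $\|f(x,g)\|_s\le C_s(1+\|g\|_s)$ for smooth $f$.

Let $f(t,x,g,g_*)$ be smooth in its last three arguments, uniformly in $t$, and let $f_*$ be its value at $g=g_*$. Splitting $f=f_*+(f-f_*)$ gives

$$\|fy\|_s\le\sup|f|\,\|y\|_s+C\|y\|_{s-1}+C_s\eta\|y\|_s+\|y\|_\infty\big(C_s\|g\|_s+C\big).$$

Choose $\eta$ so that $C_s\eta\le1$, and use $C\|y\|_{s-1}\le\|y\|_s+C'\|y\|_\infty$. Then

$$\|fy\|_s\le C_0\|y\|_s+\|y\|_\infty\big(C_s\|g\|_s+C\big).$$

Apply this to $f_1\partial g$. Apply it also to $f_2(g)-f_2(g_*)=\tilde f\cdot(g-g_*)$, where $\|y\|_\infty\le\eta$. We obtain

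$$\|f_1\partial g\|_s\le C_0\|\partial g\|_s+Ct^{\theta-1}(1+\|g\|_s),\qquad \|f_2\|_s\le C_0\|g\|_s+C.$$

Now define

$$E^2=\sum_{j\le s}\int_\Sigma\Big(|(\partial_t-\beta\!\cdot\! D)D^jg|^2+N^2h^{il}D_iD^jg\cdot D_lD^jg+t^{-2}|D^jg|^2\Big).$$

Up to factors $C_0$, $E$ is equivalent to $\|\partial g\|_s+t^{-1}\|g\|_s$. Apply $D^j$ to (12) and use the usual energy identity. There are three kinds of terms.

- Differentiating the weight $t^{-2}$ contributes at most $C_0E/t$ to $|dE/dt|$.
- The terms $f_1$ and $f_2$ contribute at most $C_0E/t+Ct^{\theta-1}E+Ct^{-2}$, by the bounds just proved.
- The derivatives of the principal coefficients, the commutators and $f_3$ contribute at most $Ct^{\theta-1}(E+1)$, by (13) and the Moser inequalities. The commutators contain no second time derivative, because $\partial_t^2g$ has coefficient one.

Thus, with $B\ge2$ independent of $s$,

$$|dE/dt|\le\big(B/t+Ct^{\theta-1}\big)E+Ct^{-2}.$$

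Integrating from $t_2$ gives $E\le Ct^{-B}$, which proves (14).

For every larger $s$ the same calculation applies with $B$ allowed to depend on $s$, and with no further restriction on $\eta$. All Sobolev norms therefore stay finite as $t\to t_b>0$, and the solution continues smoothly.

### B. Decay of $X-Y$

Place any boundary point at the origin, and let $S_d=[-d,\varepsilon d]^2\cap\mathcal D$ for small $d$. By (28), $t\le Cd$ on $S_d$. For a fixed small $\varepsilon$, the part of the square with $\min(u,v)\le-d/2$ lies in $\mathcal D$ and has $t\asymp d$. On that part, $\Lambda_i\asymp1/d$.

Let $[m_0,m_0+\omega(d)]$ be the smallest closed interval containing all values of $X$ and $Y$ on $S_d$. The form of (27) is unchanged when the signs of $X,Y,e_i$ are reversed. So we may assume that $Y\ge m_0+\omega/2$ on a subset of measure at least $d/4$ of the segment $u=-d$, $-d\le v\le-d/2$. Call the corresponding set of $v$-values $\mathcal J$.

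Put $w=C(\sup_{S_d}t^\theta-t^\theta)$. By (28) we can choose $C$ so that $w_v\ge|e_1|$ and $w_u\ge|e_2|$, while $0\le w\le C'd^\theta$. The functions $\tilde X=X-m_0+w$ and $\tilde Y=Y-m_0+w$ are nonnegative and satisfy

$$\tilde X_v+\Lambda_1\tilde X\ge\Lambda_1\tilde Y,\qquad \tilde Y_u+\Lambda_2\tilde Y\ge\Lambda_2\tilde X.$$

Integrating along null segments on which $\Lambda_i\asymp1/d$, we obtain successively:

1. $\tilde Y\ge c\omega$ for $v\in\mathcal J$ and $-d\le u\le\varepsilon d$.
2. $\tilde X\ge c\omega$ for $v=-d/2$ and $-d\le u\le\varepsilon d$.
3. $\tilde X\ge c\omega$ for $-d\le u\le-d/2$ and $-d/2\le v\le\varepsilon d$.
4. $\tilde Y\ge c\omega$ for $u=-d/2$ and $-d/2\le v\le\varepsilon d$.

Steps 2–4 cover both past edges of $S_{d/2}$ for $\tilde X$ on $v=-d/2$ and $\tilde Y$ on $u=-d/2$. These are the only edge values used in the proof of the minimum principle of Section IV D, since $X$ is transported in $v$ and $Y$ in $u$. So $\tilde X,\tilde Y\ge c\omega$ on $S_{d/2}$, and

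$$\omega(d/2)\le(1-c)\,\omega(d)+Cd^\theta.$$

Iteration gives $\omega(d)\le Cd^{\theta'}$ for some $\theta'\in(0,\theta)$, uniformly along the boundary.

Finally, follow a future null ray from a point $z$ near the boundary until it meets the boundary. By (28), $z$ lies in the set $S_d$ based at that endpoint, with $d\le Ct(z)$. Hence $|X-Y|\le Ct^{\theta'}$.
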